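\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Dd}{\mathcal D}
\newcommand{\eu}{\mathbf e}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphconj}[alphthm]{Conjecture}
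\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Failure of abundance and finite generation]{Failure of abundance and finite generation for adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture that klt adjoint foliated structures have good minimal models. The fourth Painlev\'e equation defines a foliation $\Ff$ with canonical singularities on a smooth rational threefold $X$ such that $tK_{\Ff}+(1-t)K_X$ has Kodaira dimension one and numerical dimension two for every rational $t\in(4/5,1]$.

We also show that finite generation fails. There is a foliation with canonical singularities on a terminal projective variety whose adjoint canonical ring is not finitely generated for any rational $t<1$ close to $1$. This example comes from a deformation of the Mumford system in genus three.
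\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

\subsection*{Background}
The canonical ring of a smooth projective variety is finitely generated \cite{BCHM10}. The abundance conjecture, whose proof has been announced in \cite{OAI26}, says that its Kodaira dimension equals its numerical dimension. For the canonical divisor $K_{\Ff}$ of a foliation, both statements are false already on surfaces \cite[Theorems IV.2.2 and IV.5.11]{McQ08}.

The remedy developed in \cite{PS19,SS23,Cas+24,Cas+25} is to work with the \emph{adjoint foliated structure} $(X,\Ff,t)$ and its canonical divisor
\[
K_t:=tK_{\Ff}+(1-t)K_X,\qquad 0\le t<1 .
\]
On surfaces this removes both pathologies. We show that in higher dimension it removes neither.

\subsection{Good minimal models}
The expectation that $K_t$ behaves like the canonical divisor of a variety was made precise by Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie.

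\begin{alphconj}[{\cite[Conjecture 2.1(1)]{Cas+25}}]\label{conj}
Let $(X,\Ff,t)$ be a projective klt adjoint foliated structure with $t<1$. If $K_t$ is pseudo-effective, then $(X,\Ff,t)$ has a good minimal model.
\end{alphconj}

The evidence for the conjecture includes the following results.
\begin{enumerate}
\item It holds when $\Ff$ is algebraically integrable and $K_t$ is big \cite[Theorem 2.1.1]{Cas+25}.
\item It holds for log canonical algebraically integrable foliations on smooth varieties, assuming the classical abundance conjecture in the same dimension \cite[Theorem 1.3]{LX25}.
\item It holds for all canonical foliations on smooth surfaces \cite[Theorem 1.4]{LX25}. This answered a question of Lu and Wu \cite[Problem 1.9]{LW24}.
\item Good minimal models exist for corank one foliations on threefolds in the presence of a big boundary \cite[Theorem 1.2]{MV26}.
\end{enumerate}
Liu and Xu \cite{LX25} ask whether abundance should be expected without algebraic integrability. Our first theorem answers this question and disproves Conjecture~\ref{conj}.

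\begin{alphthm}[Failure of abundance]\label{thmB}
There exist a smooth projective rational threefold $X$ and a rank one foliation $\Ff$ on $X$ with canonical singularities such that the following hold.
\begin{enumerate}
\item For every real $t\in(4/5,1)$, the structure $(X,\Ff,t)$ is klt and has a minimal model, but it has no good minimal model.
\item For every rational $t\in(4/5,1]$, we have $\kappa(K_t)=1$ and $\kappa_\sigma(K_t)=2$.
\end{enumerate}
\end{alphthm}

Here $\kappa_\sigma$ is Nakayama's numerical dimension \cite{Nak04}. By (3) above, no smooth surface with a canonical foliation has these properties. The foliation is explicit. It is obtained by blowing up the foliation of degree two on $\PP^3$ given by
\begin{equation}\label{eq:PIV}
\xi=\sum_{i\in\mathbb Z/3}\bigl(f_i(f_{i+1}-f_{i+2})+s^2\bigr)\frac{\partial}{\partial f_i}
\end{equation}
in homogeneous coordinates $f_0,f_1,f_2,s$. This is the symmetric form of the fourth Painlev\'e equation \cite{NY99}, with equal parameters.

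\subsection{Finite generation}
For rational $t$, Conjecture~\ref{conj} would imply that the adjoint canonical ring
\[
R(X,K_t):=\bigoplus_{m\ge0}H^0\bigl(X,\Oo_X(\lfloor mK_t\rfloor)\bigr)
\]
is finitely generated. The rings in Theorem~\ref{thmB} are finitely generated, so this weaker statement needs a different counterexample.

\begin{alphthm}[Failure of finite generation]\label{thmC}
For every integer $N\ge3$ there exist a projective variety $X$ of dimension $2N+8$ with quotient singularities and a rank one foliation $\Ff$ on $X$ with canonical singularities such that the following hold.
\begin{enumerate}
\item For every rational $t$ with $\frac{N+1125}{N+1150}<t<1$, the structure $(X,\Ff,t)$ is klt and $R(X,K_t)$ is not finitely generated.
\item If $N>250$, then $X$ is terminal.
\end{enumerate}
\end{alphthm}

The smallest of these examples has dimension $14$. In case (2), all discrepancies of $(X,\Ff,t)$ are positive. The ring is then the same on every higher birational model, so blowing up does not repair the failure.

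\section{A consequence and sketch of the proofs}

Taking products gives counterexamples in all higher dimensions.

\begin{cor}\label{cor}
For every $n\ge3$ and every $t\in(4/5,1)$, Conjecture~\ref{conj} fails for a canonical foliation on a smooth projective variety of dimension $n$.
\end{cor}

\subsection*{Sketch of the proofs}
Both theorems rest on a construction of foliated varieties $(Y,\Ff_Y)$ with
\[
K_Y\sim_{\QQ}-aK_{\Ff_Y}\qquad\text{for some }a>0 .
\]
For $t$ close to $1$, the divisor $K_t$ is then a positive multiple of $K_{\Ff_Y}$ and inherits all of its defects.

We start from a weighted homogeneous polynomial vector field of divergence zero, with a family of Laurent series solutions depending on the maximal number of parameters. These solutions pass through one point of the weighted projective space, and a weighted blow-up separates them. The divergence condition gives the displayed relation. The canonical ring of $\Ff_Y$ consists of the polynomials that have no pole along the Laurent solutions (Proposition~\ref{prop:blowup}).

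For an algebraically integrable system, these polynomials are the first integrals. A Painlev\'e equation is a deformation of such a system, and some first integrals acquire a pole under the deformation. The pole is simple, so it cannot be cancelled by a function on an abelian variety. For \eqref{eq:PIV} this lowers the Kodaira dimension from two to one.

For Theorem~\ref{thmC} we deform a system of genus three by a polynomial $\epsilon$ depending on parameters. The surviving first integrals are the invariants of an action of $\mathbb G_a^3$ (Proposition~\ref{prop:ring}). For a suitable $\epsilon$, they form a polynomial ring over the Cox ring of a $\PP^1$-bundle over $\PP^2$, and this Cox ring is not finitely generated.

\subsection*{Related constructions}
The geometry of Painlev\'e equations goes back to Okamoto's spaces of initial conditions \cite{Oka79}; see also \cite{Sak01}. Saito, Takebe, and Terajima \cite{STT02} studied the pole of the Painlev\'e vector field along the boundary of these spaces and the absence of non-constant regular functions on them. Lemma~\ref{lem:PIVring} is a version of the latter phenomenon, which we prove directly. The construction of such spaces by weighted blow-ups of weighted projective spaces is due to Chiba \cite{Chi15,Chi16}. For Laurent solutions of integrable systems see \cite{AMV04}, and for the link between the Mumford system and the first Painlev\'e hierarchy see \cite{Tak07}. Groups of translations whose invariants are not finitely generated go back to Nagata \cite{Nag59} and Roberts \cite{Rob90}.

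\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains a criterion for canonical singularities. Section~\ref{sec:laurent} gives the general construction. Theorem~\ref{thmB} and Corollary~\ref{cor} are proved in Section~\ref{sec:abund}. Section~\ref{sec:mumford} studies the deformed Mumford system, and Section~\ref{sec:fg} proves Theorem~\ref{thmC}. Section~\ref{sec:disc} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Adjoint foliated structures}
A rank one foliation $\Ff$ on a normal variety $X$ is a saturated rank one subsheaf $\Oo_X(-K_{\Ff})\subset T_X$. Assume that $K_X$ and $K_{\Ff}$ are $\QQ$-Cartier. For a birational morphism $h\colon X'\to X$ with induced foliation $\Ff'$, write
\[
K_{\Ff'}=h^*K_{\Ff}+\sum a(G,\Ff)G,\qquad K_{X'}=h^*K_X+\sum a(G,X)G .
\]
The foliation is \emph{canonical} if $a(G,\Ff)\ge0$ for all prime divisors $G$ over $X$. Put $\varepsilon(G)=0$ if $G$ is invariant and $\varepsilon(G)=1$ otherwise. As in \cite{Cas+25}, $(X,\Ff,t)$ is \emph{klt} if the numbers
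\[
t\bigl(a(G,\Ff)+\varepsilon(G)\bigr)+(1-t)\bigl(a(G,X)+1\bigr)
\]
have a positive lower bound. This holds for all $t\in[0,1)$ when $X$ is klt and $\Ff$ is canonical. A \emph{minimal model} is a $K_t$-negative birational contraction after which $K_t$ is nef. It is \emph{good} if $K_t$ becomes semi-ample.

\subsection{A criterion for canonical singularities}
A \emph{chart} of a variety with quotient singularities is a local presentation $U/\Gamma$, where $U$ is smooth and the finite group $\Gamma$ acts freely in codimension one. We call a zero of a vector field \emph{mixed} if its linear part has two non-zero eigenvalues with negative real ratio.

The next lemma is a special case of the analysis in \cite[Section III.i]{MP13}. We include a proof.

\begin{lem}\label{lem:canonical}
Assume that $X$ is covered by charts $U/\Gamma$ such that, on each $U$, the foliation $\Ff$ is spanned by a vector field $\partial$ all of whose zeros are mixed. Then $\Ff$ is canonical.
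\end{lem}

\begin{proof}
The zeros of $\partial$ have codimension at least two, so $\partial$ generates $\Ff$ on $U$. Let $G$ be an exceptional prime divisor over $U$, with centre $Z$ and discrepancy $a=a(G,\Ff)$. Let $y\in G$ be a general point, $x\in Z$ its image, and $\varpi$ a local equation of $G$. Then $\varpi^a\partial$ generates the foliation at $y$.

Suppose that $a<0$. Then $\partial$ is regular at $y$ and vanishes along $G$, so it also vanishes at $x$. Its linear part at $y$ has rank at most one. Hence its eigenvalues on $\mm_y/\mm_y^k$ are non-negative integer multiples of a single number. The map $\widehat{\Oo}_x\to\widehat{\Oo}_y$ is injective, so Chevalley's lemma gives $\mm_x\cap\mm_y^k\subset\mm_x^2$ for $k\gg0$. Thus $\mm_x/\mm_x^2$ is a subquotient of $\mm_y/\mm_y^k$, compatibly with $\partial$, and $x$ is not mixed. Therefore $a\ge0$.

Suppose next that $G$ is not invariant. Then
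\begin{equation}\label{eq:ord}
\ord_G(\partial f)=\ord_G(f)-a-1
\end{equation}
for every non-zero germ $f$ vanishing on $Z$. Applying $\partial$ repeatedly, we find an $f$ that vanishes on $Z$ while $\partial f$ does not. So $\partial(x)\ne0$, and $\partial$ has $\dim U-1$ independent holomorphic first integrals near $x$. Since $\dim Z\le\dim U-2$, some non-zero first integral vanishes on $Z$. This contradicts \eqref{eq:ord}, so $G$ is invariant.

Finally, an exceptional divisor $G_0$ over $U/\Gamma$ is dominated by such a $G$, with some ramification index $e$. Both divisors are invariant, so a generator of the foliation at the generic point of $G_0$ lifts to a generator along $G$. Hence $e\cdot a(G_0,\Ff)=a(G,\Ff)\ge0$.
\end{proof}

\subsection{Two algebraic facts}
We use the standard fact that an $\mathbb N$-graded domain with degree zero part $\CC$ is finitely generated if and only if one, or equivalently every, Veronese subring is. We also need the following.

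\begin{lem}\label{lem:fibres}
Let $P\colon\AAA^n\to\AAA^m$ be a surjective morphism with irreducible general fibre. A polynomial that is constant on the general fibres of $P$ is a polynomial in the components of $P$.
\end{lem}

\begin{proof}
It has the form $(g/h)\circ P$ with $g$ and $h$ coprime. Since $P$ is surjective, $g$ vanishes wherever $h$ does. So $h$ is constant.
\end{proof}

\section{Foliations with Laurent solutions}\label{sec:laurent}

In this section we construct foliations for which $K_Y$ and $K_{\Ff_Y}$ are proportional, and we describe their canonical rings.

\begin{setup}\label{setup}
Let $S=\CC[x_0,\dots,x_n]$ be graded by positive integers $w_i=\deg x_i$, at least two of which equal $1$. Put $\PP=\Proj S$, $w=\sum w_i$, and $\eu=\sum w_ix_i\partial_{x_i}$. Let $\xi$ be a homogeneous derivation of $S$ of degree $M\ge1$ such that:
\begin{enumerate}
\item $\sum_i\partial\xi(x_i)/\partial x_i=0$;
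\item $\xi$ and $\eu$ are linearly independent outside a subset of codimension at least two.
\end{enumerate}
Then $\xi$ defines a rank one foliation on $\PP$ with canonical sheaf $\Oo(M)$, while $K_{\PP}$ corresponds to $\Oo(-w)$.
\end{setup}

\subsection{Singular points}\label{subsec:sing}
The quotients $\{x_i=1\}/\mu_{w_i}$ are charts of $\PP$. On such a chart the foliation is generated by $\xi+\varphi\eu$, where $\varphi=-\xi(x_i)/(w_ix_i)$. At a zero $x$ of this field, its linear part is the one induced by $\xi+\varphi(x)\eu$ on $\CC^{n+1}/\CC\eu(x)$. There are two kinds of zeros.

If $\varphi(x)=0$, then $\xi(x)=0$, and we call $x$ an \emph{equilibrium}. The vector $\eu(x)$ lies in the kernel of the linear part of $\xi$. So all non-zero eigenvalues of this linear part survive on the chart.

If $\varphi(x)\ne0$, we rescale $x$ so that $\varphi(x)=1/M$ and call it a \emph{balance}. Then $z\mapsto(x_iz^{-w_i/M})$ is an integral curve of $\xi$. A number $k$ is an eigenvalue of the linear part of $\xi+\eu/M$ if and only if the variational equation along this curve has a non-zero solution of the form $(C_iz^{k-w_i/M})$. These eigenvalues are the Kovalevskaya exponents. The vector $\eu(x)$ has exponent $-1$, and the remaining exponents are the eigenvalues on the chart, up to a common factor.

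\subsection{Principal families}

\begin{defn}\label{def:principal}
A \emph{principal family} for $\xi$ is a $\CC$-algebra homomorphism
\[
\rho\colon S\to\CC[\gamma_1,\dots,\gamma_n]((z))
\]
with the following properties.
\begin{enumerate}
\item $\rho\circ\xi=\partial_z\circ\rho$.
\item The map $\rho$ preserves degrees, where $\deg z=-M$ and the $k_j=\deg\gamma_j$ are positive integers, at least two of which equal $1$.
\item Put $\Phi_i=\rho(x_i)|_{z=1}\in\CC[[\gamma]]$ and $x^*=\Phi(0)$. The vectors $\eu(x^*)$ and $\partial_{\gamma_j}\Phi(0)$, $1\le j\le n$, form a basis of $\CC^{n+1}$, and the stabilizer of $x^*$ in $\mathbb G_m$ is $\mu_M$.
\end{enumerate}
The balance $[x^*]\in\PP$ is the \emph{centre} of $\rho$.
\end{defn}

\begin{prop}\label{prop:blowup}
In Set-up~\ref{setup}, let $\rho_1,\dots,\rho_l$ be principal families with distinct centres. Consider the graded ring
\[
\Hh:=\{f\in S\mid \rho_i(f)\in\CC[\gamma][[z]]\text{ for all }i\}.
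\]
There is a weighted blow-up $\pi\colon Y\to\PP$ of the centres, with exceptional divisors $E_1,\dots,E_l$ and induced foliation $\Ff_Y$, such that $L:=K_{\Ff_Y}$ satisfies the following.
\begin{enumerate}
\item $Y$ has quotient singularities. Along each $E_i$ it has charts with groups $\mu_{k_j}$, on which $\Ff_Y$ is generated by a vector field without zeros.
\item $L\sim\pi^*\Oo(M)-\sum E_i$ and $K_Y\sim_{\QQ}-\frac wML$.
\item $H^0(Y,mL)=\Hh_{mM}$ for all $m\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We work at the centre $p$ of one family $\rho$. Homogeneity gives
\begin{equation}\label{eq:slice}
\rho(x_i)=z^{-w_i/M}\Phi_i(y),\qquad y_j=z^{k_j/M}\gamma_j .
\end{equation}
By Definition~\ref{def:principal}(3), $\Phi$ is a $\mu_M$-equivariant formal slice to the orbit of $x^*$. So the $y_j$ are formal coordinates on a chart at $p$ of type $\frac1M(k_1,\dots,k_n)$.

Differentiating \eqref{eq:slice} in $z$ shows that $M\xi+\eu$ is tangent to the slice and restricts to $\sum k_jy_j\partial_{y_j}$. Its eigenvalues at $x^*$ are therefore $k_1,\dots,k_n,-M$. Their sum is $w$ because $\xi$ has divergence zero. Hence
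\begin{equation}\label{eq:trace}
k_1+\dots+k_n=w+M .
\end{equation}

Let $\pi$ be the blow-up with weights $k_j/M$. It is defined by $\mm_p$-primary ideals, so it is algebraic and projective. Replacing the $y_j$ by equivariant algebraic coordinates that agree with them to high order does not affect the computations below.

The blow-up is modelled on $\{(z,\gamma)\mid\gamma\ne0\}/\mathbb G_m$, with $y$ given by \eqref{eq:slice} and $E=\{z=0\}$. Its charts are $\{\gamma_j=1\}/\mu_{k_j}$. The groups act freely in codimension one because two of the $k_j$ equal $1$. On these charts
\[
\sum k_jy_j\partial_{y_j}=Mz\,\partial_z .
\]
So $\partial_z$ generates $\Ff_Y$, and $a(E,\Ff)=-1$. By \eqref{eq:trace}, $a(E,\PP)=\sum k_j/M-1=w/M$. This proves (1) and (2).

A form $f\in S_{mM}$ is represented near $p$ by $f(\Phi(y))=z^m\rho(f)$. It vanishes to order at least $m$ along $E$ if and only if $\rho(f)$ has no pole. This proves (3).
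\end{proof}

\section{Failure of abundance}\label{sec:abund}

In this section $S=\CC[f_0,f_1,f_2,s]$ has the standard grading, and $\xi$ is the field \eqref{eq:PIV}. It has divergence zero, $M=1$, and $w=4$. We write $f'=\xi(f)$ and put
\[
\tau=f_0+f_1+f_2,\qquad h=f_0f_1f_2 .
\]
Note that $s'=0$ and $\tau'=3s^2$.

\subsection{Singular points and Laurent solutions}

\begin{lem}\label{lem:PIVsing}
The singular points of the foliation on $\PP^3$ are four mixed equilibria and the three cyclic permutations of $[0:1:-1:0]$, where $s$ is the last coordinate. The latter are centres of principal families with $(k_1,k_2,k_3)=(1,1,3)$.
\end{lem}

\begin{proof}
Suppose that $\xi+\varphi\eu$ vanishes at a point. If $s\ne0$, then $s'=0$ forces $\varphi=0$, which contradicts $\tau'=3s^2$. So $s=0$ and $f_i(f_{i+1}-f_{i+2}+\varphi)=0$ for all $i$. There are three cases.
\begin{itemize}
\item No $f_i$ vanishes. Then $\varphi=0$ and $f_0=f_1=f_2$. At $(1,1,1,0)$ the non-zero eigenvalues are $\pm\sqrt{-3}$.
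\item Two of the $f_i$ vanish. Then $\varphi=0$. At $(1,0,0,0)$ the non-zero eigenvalues are $\pm1$.
\item Exactly one $f_i$ vanishes. If it is $f_0$, the point is $[0:1:-1:0]$.
\end{itemize}

At the last point we use the birational coordinates $(\zeta,\tau,s,c)$ defined by
\begin{equation}\label{eq:chart}
f_1=\frac1\zeta,\qquad f_0=c\zeta^2-s^2\zeta,\qquad f_2=\tau-f_0-\frac1\zeta .
\end{equation}
Put $v=f_0f_1=c\zeta-s^2$, so that $c=f_1(v+s^2)$. Then $v'=c-f_0(v-s^2)$, and
\begin{align*}
\zeta'&=1-\tau\zeta+2f_0\zeta-s^2\zeta^2,\\
c'&=c(\tau-2f_0)+s^2(v+s^2)-v(v-s^2).
\end{align*}
So $\xi$ is polynomial in the new coordinates. Its formal solution with initial value $(\zeta,\tau,s,c)=(0,\gamma_1,\gamma_2,\gamma_3)$ has coefficients in $\CC[\gamma]$, and $\zeta=z+O(z^2)$. Substituting it in \eqref{eq:chart} gives a homogeneous map $\rho$ with $\deg\gamma=(1,1,3)$.

At $\gamma=0$ we have $\zeta=z$, and $(\tau,s,c)=\gamma$ to first order in $\gamma$. This gives Definition~\ref{def:principal}(3). The other two points follow by cyclic symmetry.
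\end{proof}

Let $Y$, $L$, and $\Hh$ be given by Proposition~\ref{prop:blowup} for these three families. A polynomial lies in $\Hh$ if and only if it has no pole along $\zeta=0$ in \eqref{eq:chart} and in the two cyclic permutations of \eqref{eq:chart}.

\subsection{Kodaira dimension and numerical dimension}

\begin{lem}\label{lem:PIVring}
We have $\Hh=\CC[\tau,s]$. In particular, $\kappa(L)=1$.
\end{lem}

\begin{proof}
Clearly $\tau,s\in\Hh$. Let $f=g_0+sg_1+s^2g_2+\cdots$ be a homogeneous element of $\Hh$, with $g_j\in\CC[f_0,f_1,f_2]$. In the coordinates \eqref{eq:chart},
\begin{equation}\label{eq:h}
h=\bigl(-c+c\tau\zeta-c^2\zeta^3\bigr)+s^2\Bigl(\frac1\zeta-\tau+2c\zeta^2\Bigr)-s^4\zeta .
\end{equation}

Let $C$ be the closure of a general fibre of $(\tau,h)\colon\AAA^3\to\AAA^2$. It is a smooth plane cubic with three points at infinity. Setting $s=0$ in \eqref{eq:h} shows that $\zeta$ is a local coordinate on $C$ at one of them, and that $c$ is regular there. The other two points are symmetric. The field $\xi|_{s=0}$ is tangent to $C$ and satisfies $\zeta'=1$ at these points. It is therefore dual to a holomorphic form $\omega$ on $C$ that equals $d\zeta$ at each of them.

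The function $g_0$ has no pole on $C$, so it is constant on $C$. By Lemma~\ref{lem:fibres}, $g_0=\phi(\tau,h)$ for a polynomial $\phi$.

Now expand $f$ in powers of $s$ in the coordinates \eqref{eq:chart}, which involve only $s^2$. By \eqref{eq:h}, the coefficient of $s^2$ is
\[
g_2+\frac{\partial_h\phi}{\zeta}+(\text{terms regular along }\zeta=0),
\]
where $g_2$ and $\partial_h\phi$ are evaluated at $s=0$. This coefficient has no pole. Hence $g_2\omega$ has residue $-\partial_h\phi$ at each of the three points at infinity, and it has no other pole. The residue theorem gives $\partial_h\phi=0$.

So $g_0\in\CC[\tau]$, and $(f-g_0)/s$ lies in $\Hh$. We conclude by induction on the degree.
\end{proof}

\begin{lem}\label{lem:nef}
The divisor $L$ is nef of numerical dimension two.
\end{lem}

\begin{proof}
Each $E_i$ is isomorphic to $\PP(1,1,3)$, and $E_i^3=\frac13$. So $L^3=1-3\cdot\frac13=0$.

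The sections $\tau$ and $s$ of $L$ restrict on $E_i$ to $\gamma_1$ and $\gamma_2$, which have a single common zero. So their common zero locus on $Y$ is the strict transform $\Gamma$ of the line $\{\tau=s=0\}$, which passes through the three centres. Thus $L^2\equiv\Gamma\ne0$ and $L\cdot\Gamma=L^3=0$. Every other curve has non-negative degree because it is not in the base locus of $|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The foliation $\Ff_Y$ is canonical by Lemmas~\ref{lem:canonical} and~\ref{lem:PIVsing} and Proposition~\ref{prop:blowup}(1). The threefold $Y$ has three singular points, each of type $\frac13(-1,1,1)$. So $Y$ is terminal.

\smallskip
\noindent\textbf{Step 1.} We construct a smooth model on which the foliation is still canonical.

At a singular point of $Y$, an equivariant flow box gives chart coordinates $(z,\gamma_1,\gamma_2)$ in which $\Ff_Y$ is generated by $\partial_z$. So $Y$ is locally the toric variety of a cone $\sigma$, and $\Ff_Y$ is spanned by the one-parameter subgroup of an extremal vector $e$ of $\sigma$. Let $\mu\colon X\to Y$ be a projective toric resolution of the three points, and let $\Ff$ be the induced foliation.

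Consider a maximal cone of the subdivision, with generators $v_1,v_2,v_3$ and corresponding coordinates $x_1,x_2,x_3$. Write $e=\sum a_iv_i$, so that $\Ff$ is spanned by $\sum a_ix_i\partial_{x_i}$. If $e$ spans the ray of some $v_i$, then $\partial_{x_i}$ generates $\Ff$. Otherwise the $a_i$ take both signs, since $e$ is extremal in $\sigma$ and $-e\notin\sigma$. In that case every zero is mixed. By Lemma~\ref{lem:canonical}, $\Ff$ is canonical. Hence $(X,\Ff,t)$ is klt for all $t<1$.

\smallskip
\noindent\textbf{Step 2.} We compute $K_t$.

Since $K_Y\sim_{\QQ}-4L$, we have
\[
K_t\sim_{\mathbb R}(5t-4)\mu^*L+\sum_G\bigl(t\,a(G,\Ff_Y)+(1-t)\,a(G,Y)\bigr)G ,
\]
where $G$ runs over the $\mu$-exceptional divisors. For rational $t$ this is a $\QQ$-linear equivalence. The coefficients in the sum are non-negative, and they are positive if $t<1$. Lemmas~\ref{lem:PIVring} and~\ref{lem:nef} now give (2). They also show that $Y$ is a minimal model for every $t\in(4/5,1)$.

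By the negativity lemma, the canonical divisors of two minimal models have the same pull-back to a common resolution. So a good minimal model would make $L$ semi-ample. This is impossible, because $\kappa(L)=1$ and $L$ has numerical dimension two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take the product of the threefold $X$ with an abelian variety, and the rank one foliation that is $\Ff$ on each copy of $X$. It is canonical by Lemma~\ref{lem:canonical}. Its adjoint canonical divisor is the pull-back of $K_t$, so Step 2 applies without change.
\end{proof}

\section{A deformation of the Mumford system}\label{sec:mumford}

The aim of this section is to compute the ring $\Hh$ for a family of vector fields with parameters.

\begin{setup}\label{setup:mumford}
Fix $N\ge3$ and $M\ge1$. Let $\Lambda=\CC[r_1,\dots,r_N]$ with $\deg r_j=1$. Let
\[
\epsilon=\epsilon_1\lambda^2+\epsilon_2\lambda+\epsilon_3\in\Lambda[\lambda],
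\]
where $\epsilon_i$ is homogeneous of degree $(2i+3)M$ and $\epsilon_1\ne0$.

Let $S_0$ be the polynomial ring in nine variables $b_i,b_i',b_i''$, $1\le i\le3$, of \emph{weights} $2i$, $2i+1$, $2i+2$. Put $S=\Lambda\otimes S_0$, where an element of $S_0$ of weight $m$ has degree $mM$. Write
\[
b=\lambda^3+b_1\lambda^2+b_2\lambda+b_3,\qquad u=-2b_1,\qquad q=\lambda+u .
\]
Let $\xi$ be the $\Lambda$-linear derivation of $S$ that corresponds to the differential equation
\begin{equation}\label{eq:ode}
b'''=4qb'+2q'b-2\epsilon .
\end{equation}
The coefficient of $\lambda^3$ in \eqref{eq:ode} holds identically. The other coefficients read
\begin{equation}\label{eq:odei}
b_i'''=4b_{i+1}'-8b_1b_i'-4b_1'b_i-2\epsilon_i\qquad(1\le i\le3,\ b_4=0).
\end{equation}
We write $\xi_0$ for the derivation of $S_0$ obtained by setting $\epsilon=0$.
\end{setup}

The field $\xi$ has degree $M$ and divergence zero, and $w=45M+N$. If $\xi$ is proportional to $\eu$ at a point, then either $r=0$ or $b'=b''=0$ there. So we are in Set-up~\ref{setup}.

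Define
\[
P=qb^2-\tfrac12bb''+\tfrac14(b')^2=\lambda^7+P_5\lambda^5+P_4\lambda^4+\dots+P_0 .
\]
The coefficient $P_j\in S_0$ has weight $14-2j$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:P}
\xi(P)=\epsilon\,b .
\end{equation}

Put $U=b$, $V=b'/2$, and $W=qb-b''/2$, so that $P=UW+V^2$. This identifies $\AAA^9$ with the space of triples $(U,V,W)$ in which $U$ and $W$ are monic of degrees $3$ and $4$, $\deg V\le2$, and $UW+V^2$ has no $\lambda^6$ term. Taking $V=0$ shows that $P\colon\AAA^9\to\AAA^6$ is surjective. The field $\xi_0$ is
\[
U'=2V,\qquad V'=qU-W,\qquad W'=-2qV,
\]
which is one of Mumford's vector fields.

\begin{thm}[{Mumford \cite[Chapter IIIa, \S\S1--3]{Mum84}; see also \cite[Theorem 2.1]{IVY10}}]\label{thm:mumford}
Fix a value of $P$ with distinct roots. Let $C$ be the genus three curve $y^2=P(\lambda)$, let $J=\Pic^3(C)$, and let $\Theta\subset J$ be the theta divisor $\{[p_1+p_2+\infty]\}$. Then the corresponding fibre in $\AAA^9$ is isomorphic to $J\setminus\Theta$. Under this isomorphism $b=\prod_i(\lambda-\lambda(p_i))$ at the point $[p_1+p_2+p_3]$, and $\xi_0$ is a non-zero translation invariant vector field.
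\end{thm}

\subsection{Laurent solutions}

\begin{lem}\label{lem:laurent}
The field $\xi$ has a principal family $\rho$ of the form
\[
\rho(b)=-c\,z^{-2}+O(1),\qquad c=\lambda^2+c_1\lambda+c_2 .
\]
Its parameters are $r_1,\dots,r_N$ and eight parameters of weights $2,4,4,5,6,7,8,10$, which include $c_1$ and $c_2$. Every Laurent solution in which all $b_i$ have poles of order at most two, and $b_1$ has a pole of order two, is a specialization of $\rho$.
\end{lem}

\begin{proof}
Write $b=\sum_{n\ge-2}B_nz^n$ and $q=\sum q_nz^n$. Here $B_0$ is monic of degree three and $\deg B_n\le2$ for $n\ne0$. Let $u_n$ be $-2$ times the coefficient of $\lambda^2$ in $B_n$. Then $q_0=\lambda+u_0$, and $q_n=u_n$ for $n\ne0$.

The terms of order $z^{-5}$ in \eqref{eq:ode} give $u_{-2}=2$. So $B_{-2}=-c$ for an arbitrary monic quadratic $c$. For $n\ge-1$, the terms of order $z^{n-3}$ give
\begin{equation}\label{eq:rec}
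(n+2)(n-1)(n-4)B_n=\sum_{j=-1}^{n}(4n-8-2j)\,q_jB_{n-2-j}-2\delta_{n,3}\,\epsilon .
\end{equation}
We solve these equations in turn.
\begin{itemize}
\item For $n=-1$ we get $B_{-1}=u_{-1}c$. The coefficient of $\lambda^2$ forces $u_{-1}=0$, so $B_{-1}=0$.
\item For $n=0$ we get $B_0=q_0c$, and hence $u_0=-2c_1/3$.
\item For $n=1$ we get $u_1=0$. So $B_1$ is an arbitrary polynomial of degree at most one.
\item For $n=2$ we get $B_2=-u_2c/2$, with $u_2$ arbitrary.
\item For $n=4$ the right side is $8q_0B_2+4u_2B_0$, which vanishes. So $B_4$ is an arbitrary polynomial of degree at most two.
\item For $n=3$ and $n\ge5$, the equation expresses $(n+2)(n-1)(n-4)B_n+(2n-8)u_nc$ in terms of $\epsilon$ and earlier coefficients. Its coefficient of $\lambda^2$ is $-\frac12(n+3)(n-2)(n-4)u_n$. So it determines first $u_n$ and then $B_n$.
\end{itemize}
The free parameters are $c_1$, $c_2$, $u_2$, and the coefficients of $B_1$ and $B_4$. They have the stated weights. All $B_n$ are homogeneous polynomials in these parameters and the $\epsilon_i$, where $\epsilon_i$ has weight $2i+3$.

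It remains to check Definition~\ref{def:principal}(3). When all parameters vanish, $b=\lambda^3-\lambda^2z^{-2}$. The non-zero coordinates of $x^*$ thus have degrees $2M$, $3M$, $4M$, and its stabilizer is $\mu_M$.

The derivatives of $\rho(b)$ at this solution with respect to $z$ and the eight parameters solve the variational equation of $\xi_0$. They are linearly independent, because the parameters are Laurent coefficients of $b$ up to constant factors, while $\partial_zb=2\lambda^2z^{-3}$. So their initial values at $z=1$ form a basis of $\CC^9$. The remaining directions are supplied by $\rho(r_j)=r_j$.
\end{proof}

\subsection{Singular points}

\begin{lem}\label{lem:mumsing}
Every singular point of the foliation on $\PP$ that lies in $\{r=0\}$, other than the centre of $\rho$, is mixed.
\end{lem}

\begin{proof}
On $\{r=0\}$ we have $\epsilon=0$. Write $\beta=\beta_1\lambda^2+\beta_2\lambda+\beta_3$ for a variation of $b$, and put $\Dd=\partial_z^3-4q\partial_z-2q'$. The variational equation of $\xi_0$ is
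\begin{equation}\label{eq:var}
\Dd\beta=-8\beta_1b'-4\beta_1'b .
\end{equation}

\smallskip
\noindent\textbf{Case 1.} The point is an equilibrium.

Then $b$ is constant, and \eqref{eq:var} becomes $\beta'''=4(q\beta'-\beta_1'b)$. The map $\beta\mapsto q\beta-\beta_1b$ is multiplication by $q$ on $\CC[\lambda]/(b)$. So $\pm2\sqrt{\lambda_j+u}$ are eigenvalues of the linear part, for each root $\lambda_j$ of $b$. If they all vanish, then $b=(\lambda+u)^3$, so $b_1=3u=-6b_1$. This gives $b=\lambda^3$, which is the origin. Hence the point is mixed.

\smallskip
\noindent\textbf{Case 2.} The point is a balance.

The corresponding solution is $b_i=v_iz^{-2i}$, and \eqref{eq:odei} gives
\[
v_{i+1}=\frac{2i+1}{2i+2}\bigl(i(i+1)+2v_1\bigr)v_i .
\]
If $v_2=0$, then $v_3=0$ and $v_1=-1$, which is the centre of $\rho$. So assume that $v_2\ne0$.

Direct expansion shows that, for any functions $a$ and $b$ of $z$,
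\[
\Dd(ab'-a'b)=a(\Dd b)'+2a'\Dd b-b(\Dd a)'-2b'\Dd a .
\]
Take $a=\lambda+b_1$. Then $\Dd b=0$ by \eqref{eq:ode}, and $\Dd a=4b_2'$ by \eqref{eq:odei}. The polynomial $\beta=ab'-a'b$ has degree at most two in $\lambda$, with coefficients
\[
\beta_i=b_{i+1}'+b_1b_i'-b_1'b_i .
\]
In particular $\beta_1=b_2'\ne0$, and the identity above is exactly \eqref{eq:var}. Each $\beta_i$ is a multiple of $z^{-2i-3}$, so $-3$ is a Kovalevskaya exponent. Since $(\xi+\eu/M)r_j=r_j/M$, the number $1/M$ is another one. By Subsection~\ref{subsec:sing}, the point is mixed.
\end{proof}

\subsection{The ring of polynomials without poles}

\begin{prop}\label{prop:ring}
Let $\Hh$ be the ring of elements $f\in S$ such that $\rho(f)$ has no pole. Then
\[
\Hh=\bigl\{f\in\Lambda[P_0,\dots,P_5]\ \big|\ f(P+\epsilon Q)=f(P)\text{ for all }Q\in\CC[\lambda]\text{ with }\deg Q\le2\bigr\}.
\]
\end{prop}

\begin{proof}
We call the elements of the right side \emph{invariants}. Integrating \eqref{eq:P} gives
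\begin{equation}\label{eq:pole}
\rho(P)=\frac{\epsilon\,c}{z}+O(1).
\end{equation}
For an invariant $f$ we therefore have $\rho(f)=f(\rho(P)-\epsilon c/z)$, which has no pole.

For the converse, it is enough to prove that an element of $\Hh$ becomes an invariant after specializing $r$ to a general point of $\CC^N$. So from now on the $\epsilon_i$ are complex numbers with $\epsilon_1\ne0$, and $f\in S_0$ is such that $\rho(f)$ has no pole. Write $f=f_m+f_{m-1}+\cdots$, with $f_j$ of weight $j$ and $f_m\ne0$. We argue by induction on $m$.

\smallskip
\noindent\textbf{Step 1.} We separate the weights.

Give $z$ weight $-1$, and give the eight parameters their weights from Lemma~\ref{lem:laurent}. Expanding in the $\epsilon_i$ gives $\rho=\rho_0+\epsilon_1\rho_1+\cdots$. Here $\rho_0$ is the Laurent solution of $\xi_0$ and preserves weights. The map $\rho_1$ is a derivation along $\rho_0$ that lowers weights by five, and the omitted terms lower them by at least seven. The parts of $\rho(f)$ of weights $m$ and $m-5$ are thus
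\begin{equation}\label{eq:parts}
\rho_0(f_m)\qquad\text{and}\qquad\rho_0(f_{m-5})+\epsilon_1\rho_1(f_m).
\end{equation}
Neither of them has a pole.

\smallskip
\noindent\textbf{Step 2.} We show that $f_m$ is a polynomial in the $P_j$.

Fix a general value of $P$, and use the notation of Theorem~\ref{thm:mumford}. Since $\Theta$ is ample, $\xi_0$ is transverse to it at a general point $\theta=[p_1+p_2+\infty]$. The map $\Sym^3C\to J$ is a local isomorphism over $\theta$, and $\lambda$ has a double pole at $\infty$. So along the integral curve $z\mapsto\theta+z\xi_0$, the polynomial $b$ has a double pole with leading coefficient proportional to
\[
c_\theta=(\lambda-\lambda(p_1))(\lambda-\lambda(p_2)).
\]
By the proof of Lemma~\ref{lem:laurent}, this curve is a specialization of $\rho_0$ with $c=c_\theta$.

It follows from \eqref{eq:parts} that $f_m$ has no pole along $\Theta$, so it is constant on $J$. By Lemma~\ref{lem:fibres}, $f_m=\phi(P_0,\dots,P_5)$ for a polynomial $\phi$.

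\smallskip
\noindent\textbf{Step 3.} We show that $\phi$ does not depend on $P_2,P_3,P_4$.

By \eqref{eq:P} and \eqref{eq:pole}, $\rho_0(P)$ is independent of $z$ and $\rho_1(P)=\lambda^2c/z+O(1)$. The second expression in \eqref{eq:parts} now shows that, along the curve through $\theta$,
\[
f_{m-5}=-\epsilon_1\,\frac{d\phi_P(\lambda^2c_\theta)}{z}+O(1).
\]
So $f_{m-5}$ has at most a simple pole along $\Theta$. Since $h^0(J,\Oo_J(\Theta))=1$, it is constant on $J$. Therefore $d\phi_P(\lambda^2c_\theta)=0$. As $\theta$ varies, the $c_\theta$ span the polynomials of degree at most two. This proves the assertion, and we may write $f_m=\phi(P_0,P_1,P_5)$.

\smallskip
\noindent\textbf{Step 4.} We conclude.

Let $\bar P_1\lambda+\bar P_0$ be the remainder of $P_4\lambda^4+\dots+P_0$ modulo $\epsilon$. Then $\bar P_0$, $\bar P_1$, and $P_5$ are invariants. For $j=0,1$, the difference $\bar P_j-P_j$ is a linear combination of $P_2,P_3,P_4$, which have smaller weight than $P_j$. So $f-\phi(\bar P_0,\bar P_1,P_5)$ has no pole along $\rho$, and all its terms have weight less than $m$. By induction it is an invariant.
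\end{proof}

\section{Failure of finite generation}\label{sec:fg}

We now choose $\epsilon$ so that the ring in Proposition~\ref{prop:ring} is not finitely generated.

\subsection{A module of syzygies}
The next lemma uses the Serre construction and the classical example of nine points in the plane; compare \cite{HT04}.

\begin{lem}\label{lem:syz}
There are pairwise coprime forms $a_1,a_2,a_3\in\CC[r_1,r_2,r_3]$ of degree $10$ with the following property. Let $\Omega\subset\AAA^3$ be an open set on which the $a_i$ have no common zero, and whose complement has codimension at least two. Then the ring of regular functions on the total space of the vector bundle
\[
\Nn=\{(n_1,n_2,n_3)\mid a_1n_1+a_2n_2+a_3n_3=0\}\to\Omega
\]
is not finitely generated.
\end{lem}

\begin{proof}
Let $Z\subset\PP^2$ consist of nine very general points. Since $H^2(\PP^2,\Oo(2))=0$, the Serre construction gives a locally free extension
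\[
0\to\Oo(6)\to\Ee\to\mathcal I_Z(4)\to0 .
\]

Let $\eta$ be the tautological class on the bundle of quotients $\PP(\Ee(-1))$, and let $H$ be the pull-back of a line. The subsheaf $\Oo(5)\subset\Ee(-1)$ defines a divisor $D\sim\eta-5H$. It is the blow-up of $\PP^2$ along $Z$, and $\eta|_D=-K_D$. The class $-K_D$ is nef with $K_D^2=0$, and its restriction to the cubic through $Z$ is non-torsion of degree zero. Hence $\eta=D+5H$ is nef and not semi-ample. It is big, because $\eta^3=5\eta^2\cdot H=40$.

A nef and big divisor has a finitely generated section ring only if it is semi-ample \cite[Theorem 2.3.15]{Laz04}. The section ring of $\eta$ is the degree zero part of
\[
\mathcal C:=\bigoplus_{n\ge0,\ j\in\mathbb Z}H^0\bigl(\PP^2,(\Sym^n\Ee)\otimes\Oo(j)\bigr)
\]
for the grading by $n+j$. So $\mathcal C$ is not finitely generated.

The sheaf $\mathcal I_Z$ is $4$-regular, so $\Ee$ is globally generated. Three general sections give a map $\Oo^3\to\Ee$ that is surjective outside a finite set. Its kernel is $\Oo(-10)$, embedded by three forms $a_i$ with no common factor. After a general linear change of basis they are pairwise coprime. Outside a subset of codimension two, $\Nn^\vee$ is the pull-back of $\Ee$ to $\AAA^3\setminus\{0\}$. The ring of regular functions on $\Nn$ is therefore $\mathcal C$.
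\end{proof}

\subsection{The choice of \texorpdfstring{$\epsilon$}{epsilon}}
With the forms of Lemma~\ref{lem:syz}, put
\[
\alpha_1=a_2^3a_3^3+a_1^3a_2^2a_3,\qquad\alpha_2=-a_1^3a_3^3,
\]
and define
\begin{equation}\label{eq:eps}
M=25,\qquad\epsilon=r_1^{105}(a_1\lambda-\alpha_1)(a_2\lambda-\alpha_2).
\end{equation}
The coefficients of $\epsilon$ have degrees $125$, $175$, $225$, as Set-up~\ref{setup:mumford} requires.

\begin{prop}\label{prop:nonfg}
For the choice \eqref{eq:eps}, the ring $\Hh$ is not finitely generated.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ring}, $\Hh=\Hh^\circ[P_5,r_4,\dots,r_N]$, where $\Hh^\circ$ is the ring of invariants in $\CC[r_1,r_2,r_3,P_0,\dots,P_4]$. We identify $\Hh^\circ$ with the ring of Lemma~\ref{lem:syz}. Put
\[
d=\alpha_1a_2-\alpha_2a_1=a_3^3(a_1^4+a_2^4)+a_1^3a_2^3a_3,\qquad\Omega=\{d\ne0\}\cup\{a_1a_2\ne0\}\subset\AAA^3 .
\]
The form $d$ is coprime to $a_1a_2$, so the complement of $\Omega$ has codimension at least two. The forms $a_1$ and $a_2$ have no common zero on $\Omega$.

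Let $\mathcal V\to\Omega$ be the trivial bundle of polynomials $p$ of degree at most four in $\lambda$. Consider the rank two bundle
\[
\Nn'=\{(\ell_1,\ell_2,\ell_3)\mid a_2^4\ell_1-a_1^4\ell_2=d\,\ell_3\}\to\Omega .
\]
Define $\psi\colon\mathcal V\to\Nn'$ by $\ell_i=a_i^4\,p(\alpha_i/a_i)$ for $i=1,2$. This is a regular map, since $a_2^4\ell_1-a_1^4\ell_2$ is divisible by $d$.

The map $\psi$ is surjective on every fibre. Where $d\ne0$, the coordinates $\ell_1,\ell_2$ of $\Nn'$ are the values of a binary quartic at two distinct points of $\PP^1$. Where $a_1a_2\ne0$, the coordinates $(\ell_1,\ell_3)$ of $\psi(1)$ and $\psi(\lambda)$ are $(a_1^4,0)$ and $(a_1^3\alpha_1,a_1^3a_2^3)$.

Over a general point, the kernel of $\psi$ consists of the multiples of $\epsilon$. So a regular function on $\mathcal V$ is invariant if and only if it descends to $\Nn'$. By Hartogs' theorem, $\Hh^\circ$ is the ring of regular functions on $\Nn'$.

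Finally, the formulas
\[
\ell_1=a_3^3n_3-a_1^3n_2,\qquad\ell_2=a_2^3n_1-a_3^3n_3,\qquad\ell_3=n_3
\]
define an injective map from the sheaf of sections of $\Nn$ to that of $\Nn'$. To see that it is surjective, rewrite the equation of $\Nn'$ as
\[
a_2^4(\ell_1-a_3^3\ell_3)-a_1^4(\ell_2+a_3^3\ell_3)=a_1^3a_2^3a_3\,\ell_3 .
\]
Since $a_1$ and $a_2$ are coprime, $a_1^3$ divides $\ell_1-a_3^3\ell_3$ and $a_2^3$ divides $\ell_2+a_3^3\ell_3$. This determines $n_2$ and $n_1$, and the displayed equation becomes the equation of $\Nn$. So $\Nn'\cong\Nn$, and Lemma~\ref{lem:syz} applies.
\end{proof}

\subsection{Construction of the foliation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $Y$ and $L$ be given by Proposition~\ref{prop:blowup} for the family $\rho$ of Lemma~\ref{lem:laurent}, with $\epsilon$ as in \eqref{eq:eps}. Then $\dim Y=N+8$ and $w=N+1125$.

Lemma~\ref{lem:mumsing} controls only the singular points with $r=0$. We remove the others by adding a factor. Let $A$ be an abelian variety of dimension $N$, and let $\theta_1,\dots,\theta_N$ be a basis of its invariant vector fields. Put $X=Y\times A$, with projection $g\colon X\to Y$. The forms $r_j^M$ lie in $\Hh_M=H^0(Y,L)$. So the homogeneous field
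\[
\xi+\sum_{j=1}^Nr_j^M\theta_j
\]
defines a map $g^*\Oo_Y(-L)\to T_X$. It does not vanish in codimension one, and hence it defines a foliation $\Ff$ with $K_{\Ff}=g^*L$.

On a chart $U\times A$, the zeros of the generator of $\Ff$ lie over the singular points of $\Ff_Y$ with $r=0$. The linear part there is block triangular, with a zero block for $A$. So all zeros are mixed, by Proposition~\ref{prop:blowup}(1) and Lemma~\ref{lem:mumsing}. By Lemma~\ref{lem:canonical}, $\Ff$ is canonical. Since $X$ has quotient singularities, $(X,\Ff,t)$ is klt for all $t<1$.

For rational $t$, Proposition~\ref{prop:blowup}(2) gives
\[
K_t\sim_{\QQ}\Bigl(t-(1-t)\frac{N+1125}{25}\Bigr)g^*L .
\]
The coefficient is positive exactly when $t>\frac{N+1125}{N+1150}$. In that range, $R(X,K_t)$ and $\Hh$ have isomorphic Veronese subrings by Proposition~\ref{prop:blowup}(3). Proposition~\ref{prop:nonfg} now proves (1).

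For (2), every chart group of $Y$ is some $\mu_k$ with $k\le10M=250$. If $k>1$, then the chart has $N$ coordinates, coming from $r_1,\dots,r_N$, on which $\mu_k$ acts with weight one. So every non-trivial element has age at least $N/250$. For $N>250$, the Reid--Tai criterion \cite[(4.11)]{Rei87} shows that $Y$ is terminal, and hence so is $X$.
\end{proof}

\section{Further discussions}\label{sec:disc}

\begin{rem}[The big case]
The divisor $K_t$ is not big in any of our examples. They therefore do not contradict the second part of \cite[Conjecture 2.1]{Cas+25}, which concerns canonical models of structures of general type. Theorem~\ref{thmC} shows that finite generation for arbitrary foliations cannot be extended from the big case to the general one, as it can for varieties by the canonical bundle formula.
\end{rem}

All our examples have rank one, live on uniruled varieties, and require $t>4/5$. We do not know the answers to the following questions.

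\begin{ques}
Does Conjecture~\ref{conj} hold for $t=\frac12$, the value considered by Lu and Wu? Does it hold for foliations of corank one?
\end{ques}

\begin{ques}
What is the smallest dimension in which a klt adjoint foliated structure has a canonical ring that is not finitely generated? Is there an example in which $X$ is smooth and $\Ff$ is canonical?
\end{ques}

\end{document}
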